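\documentclass{jfm}
\usepackage{amsmath,amssymb,bm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\V}{\mathcal V}
\newcommand{\J}{\mathcal J}
\newcommand{\U}{\mathcal U}
\newcommand{\N}{\mathcal N}
\newcommand{\G}{\mathcal G}
\newcommand{\tW}{\tilde W}
\newcommand{\tx}{\tilde x}
\newcommand{\tti}{\tilde t}
\newcommand{\rl}{\operatorname{Re}}
\newcommand{\dd}{\mathrm d}

\title[Tricritical dynamics of the viscoelastic Kolmogorov flow]{Tricritical dynamics of the viscoelastic Kolmogorov flow: exact eddy viscosity and validity of the Cahn--Hilliard description}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Long transverse waves on the Kolmogorov flow of an Oldroyd-B fluid are studied. Formal expansions have shown that they obey a Cahn--Hilliard equation, whose cubic term changes sign at a tricritical point located for one value of the viscosity ratio $\beta$. We sum the expansion in amplitude: the nonlinear eddy viscosity is an explicit rational function of the transverse velocity. For every $\beta<1$ we prove that the marginal curve carries exactly one tricritical point, that the quintic term and the hyperviscosity are both stabilizing there, and that the hyperviscosity changes sign exactly once, at a larger elasticity. We then prove that the cubic and quintic Cahn--Hilliard equations describe solutions of the full equations, without stress diffusion, on their natural time scale, and that their non-degenerate odd steady states persist. The proof requires long waves to be the first to lose stability. We establish this for sufficiently dilute solutions, in a range that contains the tricritical point. Steady secondary flows follow below the linear threshold, in a window whose width is computed. Their drag exceeds the laminar one.
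\end{abstract}

\section{Introduction}

When a conserved quantity varies slowly in space, the other degrees of freedom have time to adjust to it and can be eliminated. Hydrodynamics is obtained from kinetic theory in this way. In phase separation the same reasoning leads to the equation of \citet{CH58}, in which the order parameter relaxes towards the minima of a potential. The order of the transition depends on the shape of that potential. It is therefore important to know the potential beyond its first Taylor coefficients, and to know that the reduced equation is faithful to the original one.

In fluid mechanics, the classical example is the Kolmogorov flow. Its first instability has a long wavelength \citep{MS61}, and the transverse momentum then obeys a cubic Cahn--Hilliard equation \citep{N76,S85}. For a Newtonian fluid this picture has mathematical support: see \citet{Sch99} for the amplitude equation, \citet{AFL08} for steady states, and \citet{CDMV25} for the linear instability of general periodic profiles.

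For an Oldroyd-B fluid, the linear eddy viscosity was computed by \citet{B05}. \citet{B07} extended the multiscale analysis to the weakly nonlinear regime. They found that the cubic coefficient vanishes at a critical Deborah number, and derived a quintic equation near this tricritical point. Their derivation is formal, and the signs on which it rests are exhibited for the viscosity ratio $\beta=0.769$. Later work has mostly concerned a different instability, the elastic centre mode \citep{KP24,LK25,BCVPV26}. To our knowledge, the long-wave theory has been neither extended to finite amplitude nor justified. A justification faces a specific obstacle: the polymer stress does not diffuse, so its transport by the perturbation costs a derivative.

The present paper goes beyond these results in three ways.
(i) The eddy viscosity is obtained at all amplitudes, in the closed form (\ref{mu}).
(ii) The critical points of the marginal curve are classified for every $\beta$ (Theorem~\ref{th1}).
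(iii) The cubic and quintic equations are proved to be valid under a linear stability condition (Theorem~\ref{th2}), and this condition is proved for dilute solutions (Proposition~\ref{dilute}). In the dilute case, the tricritical dynamics and the existence of subcritical steady flows are thus unconditional results on the Oldroyd-B equations.

Sections \ref{model} and \ref{previous} introduce the model and the earlier results. The eddy viscosity is derived in \S\,\ref{eddy} and analysed in \S\,\ref{critical}. The validity theorem is stated in \S\,\ref{valid}, and applied to hysteresis and drag in \S\S\,\ref{var} and \ref{drag}. The longer proofs are in the appendices.

\section{The viscoelastic Navier--Stokes equations}\label{model}

We measure lengths and velocities by the scale $L$ and amplitude $V$ of the laminar flow. Let $\nu$ be the total viscosity, $\beta\nu$ its solvent part and $\tau$ the relaxation time. We write $R=VL/\nu$ for the Reynolds number, $a=\tau V/L$ for the Deborah number, and $\alpha=1-\beta$. The velocity $\bm v=(u,w)$ and the polymer stress $\bm T$ satisfy
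\begin{gather}
R(\partial_t\bm v+\bm v\cdot\nabla\bm v)=-\nabla p+\beta\nabla^2\bm v+\alpha\nabla\cdot\bm T+\cos z\,\bm e_x,\qquad\nabla\cdot\bm v=0,\label{NS}\\
\bm T+a[\partial_t\bm T+\U(\bm v,\bm T)]=\bm G+\bm G^T,\qquad
\U(\bm v,\bm T)=\bm v\cdot\nabla\bm T-\bm G\bm T-\bm T\bm G^T,\label{OB}
\end{gather}
with $G_{ij}=\partial_jv_i$. The conformation tensor is $\bm\sigma=\bm 1+a\bm T$. It is convenient to split the elasticity number $E=a/R=\tau\nu/L^2$ into
\[
\xi=\alpha E,\qquad\zeta=\beta E .
\]

All fields are two-dimensional and $2\pi$-periodic in $z$. Brackets denote the average over $z$, and we take $\av u=0$. The transverse momentum obeys the exact conservation law
\begin{equation}\label{flux}
R\,\partial_t\av w+\partial_xJ=0,\qquad J=R\av{uw}-\beta\,\partial_x\av w-\alpha\av{T_{xz}} .
\end{equation}
The equations have two reflection symmetries, both of which reverse $T_{xz}$ and $J$:
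\begin{equation}\label{sym}
(x,z,u,w)\to(-x,z+\pi,-u,w),\qquad (x,z,u,w)\to(x,-z,u,-w).
\end{equation}

\subsection{A family of equilibrium states}

For every constant $W$ there is an exact steady solution $\V_0(W)$ with $w=W$ and $T_{zz}=0$. Substitution gives $u=\rl(\hat ue^{iz})$ and $T_{xz}=\rl(\hat Se^{iz})$, where
\begin{equation}\label{V0}
\hat u=\frac{1+iaW}{P},\qquad\hat S=\frac iP,\qquad P=1-RaW^2+isW,\qquad s=R+\beta a .
\end{equation}
The last component solves $(1+aW\partial_z)T_{xx}=2aT_{xz}\partial_zu$. We set $Q=|P|^2$, which never vanishes. The Newtonian version of these states describes the plateaux between kinks \citep{LK14}.

For $W=0$ we recover the Kolmogorov flow $u=U(z)=\cos z$, with $T_{xz}=U'$ and $T_{xx}=2aU'^2$. Its conformation tensor $\bm\sigma_0$ is positive definite.

\section{Some previous results on the long-wave instability}\label{previous}

According to \citet{B05}, long transverse waves grow when
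\begin{equation}\label{Delta}
R^2\Delta>2,\qquad\Delta=1-3\xi-\xi^2-3\xi\zeta .
\end{equation}
For $0\le\beta<1$, $\Delta$ decreases with $E$ and vanishes at some $E_\infty$. The marginal curve is $R_c=(2/\Delta)^{1/2}$ with $0\le E<E_\infty$. Along it, $a=ER_c$ increases from $0$ to $\infty$.

Close to this curve, \citet{B07} obtained an equation that reads, in our normalization,
\begin{equation}\label{CH0}
R\,\partial_tW=\partial_x\left[(-A+BW^2+DW^4)\partial_xW\right]-C\partial_x^4W .
\end{equation}
Their coefficients are ours divided by $R$. The quintic term matters only where $B$ is small. For $\beta=0.769$ they report $C/R=0.9439$ and $D/R=23.11$ at the point where $A=B=0$.

Such a description presupposes that no other mode is already unstable. We formulate this premise at a point of the marginal curve as follows.

\medskip\noindent
{\bf Condition (S).} {\it $C>0$, and the equations linearized about the Kolmogorov flow have no eigenmode proportional to $e^{\lambda t+ikx}$ with real $k\neq0$ and $\rl\lambda\ge0$.}

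\medskip\noindent
For $\beta=0.769$, the eigenvalue computations of \citet{B05} support (S) in a range that includes the tricritical point.

\section{Nonlinear dynamics: the eddy viscosity at finite amplitude}\label{eddy}

\subsection{Multiscale analysis}

We now let $W=\av w$ depend on $x$ and expand in its gradients, with no assumption on its size. This is the Chapman--Enskog idea, in the form used for instance by \citet{R88}. A term has \emph{order} $n$ if it contains $n$ derivatives of $W$ in total.

We look for fields $\V_0(W)+\V_1+\V_2+\cdots$ that satisfy the steady equations, apart from the $z$-averages of the two momentum equations. The first of these averages only fixes $\av p$, and the second is (\ref{flux}). At order $n\ge1$ one proceeds as follows.
\begin{enumerate}
\item Obtain $w_n$, with zero average, from $\partial_zw_n=-\partial_xu_{n-1}$.
\item Obtain $T_{zz,n}$ by inverting $1+aW\partial_z$, and then $p_n-\av{p_n}$ from the transverse momentum equation.
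\item Solve for $u_n$, with zero average, and for $T_{xz,n}$. On the harmonic $e^{ilz}$, $l\ne0$, this system has determinant $l^2(1-RaW^2)+ilW(R+\beta al^2)\ne0$.
\item Obtain $T_{xx,n}$ by inverting $1+aW\partial_z$.
\end{enumerate}
Each $\V_n$ is therefore unique. It is a finite sum of monomials in the derivatives of $W$, with coefficients that are smooth in $W$, $z$, $R$ and $a$.

We denote by $\V[W]$ the sum up to order three, with $w_4$ added to make the velocity divergence-free. It satisfies the above equations up to finitely many terms of order at least four. By uniqueness the construction respects (\ref{sym}), so the flux has no terms of order zero or two. The flux of $\V[W]$ is thus
\begin{equation}\label{Jexp}
\J[W]=-\mu(W)W_x+C_0(W)W_{xxx}+C_1(W)W_xW_{xx}+C_2(W)W_x^3+(\text{order}\ge4),
\end{equation}
with $\mu$ even. Time derivatives are of second order by (\ref{flux}), and do not affect the first term. At leading order in the scale separation, and at any amplitude, the multiscale equation is then $R\,\partial_tW=\partial_x[\mu(W)\partial_xW]$.

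\subsection{The first-order flux}

Only $w_1$ and $T_{zz,1}$ are needed to find $\mu$. Write $P_W/P=\chi+i\theta$, where the subscript denotes a derivative. Then
\[
\chi=\frac{Q_W}{2Q},\qquad\theta=\frac{s(1+RaW^2)}{Q}.
\]
Continuity gives the amplitude $\hat w_1=i\hat u_WW_x$. The $zz$ component of (\ref{OB}) reads $(1+iaW)\hat T_{zz,1}=2i\hat w_1+2a\hat SW_x$, whence $\hat T_{zz,1}=2P_WW_x/P^2$. It follows that
\begin{gather*}
\av{u_0w_1}=-\frac{a-(1+a^2W^2)\theta}{2Q}\,W_x,\qquad
\av{T_{zz,1}\partial_zu_0}=\frac{\theta-aW\chi}{Q}\,W_x,\\
\av{u_0T_{xz,0}}=\frac{aW}{2Q},\qquad\av{T_{xx,0}}=\frac aQ .
\end{gather*}
The average of the $xz$ component of (\ref{OB}) now yields
\[
\av{T_{xz,1}}=W_x-a\left[\partial_x\av{u_0T_{xz,0}}-\av{T_{zz,1}\partial_zu_0}-\av{T_{xx,0}}W_x\right]
=\left[1+\frac{a(a/2+\theta)}{Q}\right]W_x ,
\]
the terms in $\chi$ having cancelled. Inserting these averages in (\ref{flux}), we find
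\[
\mu=1+\frac{Ra+\alpha a^2+[2\alpha a-R(1+a^2W^2)]\theta}{2Q}.
\]
In terms of $Y=R^2W^2$ this becomes
\begin{equation}\label{mu}
\boxed{\;\mu(W)=1-\frac{R^2}{2}\,\frac{\Delta+\Gamma Y+(\zeta-\xi)E^3Y^2}{(1+qY+E^2Y^2)^2}\;}
\end{equation}
where $q=1-2\xi+\zeta^2$, $\Gamma=E[2\xi^2+\zeta(2-\xi-\xi\zeta)]$, and the denominator is $Q^2$. At $W=0$ we recover the criterion (\ref{Delta}).

\subsection{The Cahn--Hilliard coefficients}

Expanding $\mu=-A+BW^2+DW^4+\cdots$ gives
\begin{equation}\label{ABD}
A=\tfrac12R^2\Delta-1,\qquad B=\tfrac12R^4b,\qquad D=\tfrac12R^6(d-2qb),
\end{equation}
with $b=2\Delta q-\Gamma$ and $d=\Delta(q^2+2E^2)+(\xi-\zeta)E^3$. Explicitly,
\begin{equation}\label{b}
b=2-10\xi+10\xi^2+2\xi^3-\xi(8-11\xi)\zeta-\xi(5+\xi)\zeta^2-5\xi\zeta^3 .
\end{equation}
The locus $B=0$ depends on $E$ alone. In the $(a,R)$ plane it therefore consists of straight lines through the origin.

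The hyperviscosity $C=C_0(0)$ is computed in Appendix~\ref{appA}. On the marginal curve,
\begin{equation}\label{C}
C=\tfrac1{16}R^4c,\qquad c=4\Delta c_1-\xi Ec_2,
\end{equation}
where $c_1=3-7\xi+2\xi^2-\xi\zeta$ and $c_2=3+5\xi-21\xi^2+(26-41\xi)\zeta+10\zeta^2$. Explicitly,
\begin{equation}\label{c}
c=12-64\xi+77\xi^2-\xi^3+13\xi^4-\xi(43-65\xi-42\xi^2)\zeta-\xi(26-43\xi)\zeta^2-10\xi\zeta^3 .
\end{equation}

\section{The critical points of the marginal curve}\label{critical}

These expressions determine all the relevant signs.

\begin{theorem}\label{th1}
Let $0\le\beta<1$. There are numbers $0<E^*<E_L<E_\infty$ with the following properties.
\begin{enumerate}
\item[(a)] On the marginal curve, $B$ has the sign of $E^*-E$ and $C$ has the sign of $E_L-E$. Both zeros are simple, and $D>0$ at $E^*$.
\item[(b)] As $\beta\to1$, the corresponding Deborah numbers satisfy $\alpha a^{*4}\to8/5$ and $\alpha a_L^4\to24/5$.
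\item[(c)] If $E\le E^*$ and $R<R_c$, then $\mu(W)>0$ for every $W$. If $E^*<E<E_\infty$, then $\mu$ takes negative values for some $R<R_c$.
\item[(d)] If $\beta>1/2$ and $E>0$, then $\mu$ takes negative values for large enough $R$. This includes the range $E\ge E_\infty$, where $\mu(0)>0$ for all $R$.
\end{enumerate}
\end{theorem}

\noindent{\it Proof.}
For $0<E\le E_\infty$ we have $0<\xi<0.31$ and $\xi+\xi\zeta\le1/3$. At fixed $\beta$, $E\partial_E=\xi\partial_\xi+\zeta\partial_\zeta$, so that
\begin{align*}
-E\partial_Eb/\xi&=(10-20\xi-6\xi^2)+(16-33\xi)\zeta+(15+4\xi)\zeta^2+20\zeta^3,\\
-E\partial_Ec/\xi&=(64-154\xi+3\xi^2-52\xi^3)+(86-195\xi-168\xi^2)\zeta+(78-172\xi)\zeta^2+40\zeta^3 .
\end{align*}
Every bracket is positive, hence $b$ and $c$ decrease strictly. They equal $2$ and $12$ at $E=0$. At $E_\infty$ they equal $-\Gamma<0$ and $-\xi Ec_2<0$. Each therefore has a single, simple zero, which we call $E^*$ and $E_L$ respectively.

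The remaining signs follow from two identities, which are checked by comparing powers of $\zeta$:
\begin{align}
c={}&(6-4\xi)b+\xi\big[(4-23\xi+27\xi^2+21\xi^3)+(5-33\xi+86\xi^2)\zeta\nonumber\\
&\qquad+(4+29\xi-4\xi^2)\zeta^2+20(1-\xi)\zeta^3\big],\label{id1}\\
2d={}&(1-2\xi+4\xi\zeta+4\zeta^2)b+\xi\big[2\xi(1-3\xi)(2+\xi)+(2+13\xi-58\xi^2-8\xi^3)\zeta\nonumber\\
&\qquad+(13-25\xi-46\xi^2)\zeta^2+(9-10\xi+4\xi^2)\zeta^3+(14+22\xi)\zeta^4+14\zeta^5\big].\label{id2}
\end{align}
Inside the square brackets, the coefficient of each power of $\zeta$ is positive for $0<\xi<0.31$. Indeed, the first one in (\ref{id1}) equals $21\xi(\xi-0.3)^2+(39.6\xi^2-24.89\xi+4)$. This quadratic and $5-33\xi+86\xi^2$ have negative discriminants. The second and third coefficients in (\ref{id2}) are concave, and positive at $0$ and $0.31$. The others are evidently positive. Hence $b\ge0$ implies $c>0$ and $d>0$, which proves (a).

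For (b), put $E=y\alpha^{-1/4}$ and let $\alpha\to0$. Then $\Delta\to1$, $b\to2-5y^4$, $c\to12-10y^4$ and $\alpha a^4\to4y^4$. The limits follow by monotonicity.

For (c), note that at $R=R_c$
\[
\Delta Q^2\mu=bY+dY^2+2\Delta qE^2Y^3+\Delta E^4Y^4,
\]
with $q>0$. This is non-negative when $E\le E^*$. Since $(\mu-1)/R^2$ depends only on $E$ and $Y$, we obtain $\mu\ge1-R^2/R_c^2$ for $R<R_c$. When $E>E^*$, the right-hand side is negative at small $Y>0$, and $\mu$ stays negative there if $R$ is slightly reduced.

Finally, $\beta>1/2$ means $\zeta>\xi$. The numerator in (\ref{mu}) is then positive at large $Y$, which gives (d).\hfill$\square$

\medskip
For $\beta=0.769$, evaluation of the formulae gives $E^*=0.6424$, $a^*=1.624$ and $R^*=2.528$. At this point
\[
C/R=0.944,\qquad D/R=23.11,\qquad a\,\dd(B/R)/\dd a=-8.98,
\]
the derivative being taken along the marginal curve. The corresponding values of \citet{B07} are $0.9439$, $23.11$ and $-8.979$. This agreement is an independent check of both calculations.

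The point $E_L$ is a Lifshitz point. Beyond it, waves of finite length are already unstable on the curve $A=0$. For $\beta=0.769$ it lies at $a_L=1.98$, somewhat below the numerical estimate $2.3$ that \citet{B07} quote for the loss of scale separation. Theorem~\ref{th1} shows that it never precedes the tricritical point.

\section{Validity of the Cahn--Hilliard dynamics}\label{valid}

Let $(R_\epsilon,a_\epsilon)$ tend to a marginal point $(R_0,a_0)$ as $\epsilon\to0$, with $A/\epsilon^2\to\tilde A$. Set
\[
W=\epsilon^\gamma\tW(\tx,\tti),\qquad\tx=\epsilon x,\qquad\tti=\epsilon^4t .
\]
There are two scalings.
\begin{enumerate}
\item In the cubic scaling, $\gamma=1$ and we put $M(\tW)=-\tilde A+B\tW^2$.
\item In the quintic scaling, $(R_0,a_0)$ is the tricritical point, $B/\epsilon\to\tilde B$ and $\gamma=1/2$. We put $M(\tW)=-\tilde A+\tilde B\tW^2+D\tW^4$.
\end{enumerate}
Every pair $(\tilde A,\tilde B)$ can be realized, since $E^*$ is a simple zero of $b$. In both cases $M_\epsilon(\tW)=\epsilon^{-2}\mu(\epsilon^\gamma\tW)$ tends to $M$, with all its derivatives, on bounded sets. The expected equation is
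\begin{equation}\label{CH}
R_0\,\partial_{\tti}\tW=\partial_{\tx}\big[M(\tW)\partial_{\tx}\tW\big]-C\partial_{\tx}^4\tW .
\end{equation}

We call an odd steady solution of period $\ell$ \emph{non-degenerate} if $M(\tW)-C\partial_{\tx}^2$ has no odd $\ell$-periodic null function. Sobolev norms $\|\cdot\|_j$ of order $j$ are taken over one period cell and are not normalized by its area.

\begin{theorem}\label{th2}
Let $0<\beta<1$, and let (S) hold at $(R_0,a_0)$. Consider (\ref{NS})--(\ref{OB}) with period $\ell/\epsilon$ in $x$, in either scaling, for small enough $\epsilon$.
\begin{enumerate}
\item[(a)] Let $\tW$ be a smooth $\ell$-periodic solution of (\ref{CH}) for $0\le\tti\le\tti_0$. Take any initial condition with $\nabla\cdot\bm v=0$ and $\av u=0$ that lies within $\epsilon^2$ of $\V[\epsilon^\gamma\tW(\epsilon x,0)]$ in the norm $\|\cdot\|_5$. Then the solution exists for $0\le t\le\tti_0\epsilon^{-4}$, and on this interval
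\begin{equation}\label{err}
\sup_{x,z,t}\big|(\bm v,\bm T)-\V_0\big(\epsilon^\gamma\tW(\epsilon x,\epsilon^4t)\big)\big|=o(\epsilon^\gamma).
\end{equation}
\item[(b)] If $\tW$ is a non-degenerate odd steady solution of (\ref{CH}), there is a classical steady solution of (\ref{NS})--(\ref{OB}) that satisfies (\ref{err}).
\end{enumerate}
\end{theorem}

The proof is given in Appendices~\ref{appB} and \ref{appC}. The loss of derivatives is avoided by keeping the transport of the stress inside the linear operator. The operator remains dissipative at small scales because the double divergence of the stress, its divergence and the stress itself obey a triangular system. Since $\V[W]$ is exact in amplitude, one argument covers both scalings.

For dilute solutions the hypothesis can be proved (Appendix~\ref{appD}).

\begin{proposition}\label{dilute}
For every $\Lambda<24/5$ there is $\alpha_0>0$ such that (S) holds at all marginal points with $0<1-\beta<\alpha_0$, $a\ge1$ and $(1-\beta)a^4\le\Lambda$.
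\end{proposition}

By Theorem~\ref{th1}(b), the constant $24/5$ is sharp. Any $\Lambda>8/5$ covers the tricritical point and an interval of Deborah numbers beyond it.

\section{Variational formulation and hysteresis}\label{var}

Equation (\ref{CH}) is a gradient flow for the functional $\int[\frac C2(\partial_{\tx}\tW)^2+I(\tW)]\,\dd\tx$, where $I''=M$ and $I(0)=I'(0)=0$. Odd periodic steady states of amplitude $\tW_m$ satisfy
\[
\tfrac12C(\partial_{\tx}\tW)^2=I(\tW)-I(\tW_m).
\]
Suppose that $\tilde A<0$, so that long waves are linearly damped. Such states then exist if and only if $I$ takes negative values. In that case every $\tW_m$ slightly larger than the first positive zero of $I$ is admissible.

The period is an analytic function of $\tW_m$, and it diverges as $\tW_m$ decreases to that zero. Its derivative therefore vanishes only at isolated amplitudes. All other amplitudes are non-degenerate. To see this, note that the odd solutions of the linearized equation are multiples of $\partial\tW/\partial\tW_m$, which is periodic only when the period is stationary. Theorem~\ref{th2}(b) now has two consequences.

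First, let $a^*<a_0<a_L$. In the cubic scaling $I=-\tilde A\tW^2/2+B\tW^4/12$ with $B<0$, so $I$ takes negative values. Under (S), \emph{the Oldroyd-B equations have steady secondary flows at every Reynolds number slightly below $R_c$}, in a box of suitable length.

Second, in the quintic scaling $I=-\tilde A\tW^2/2+\tilde B\tW^4/12+D\tW^6/30$. For $\tilde A,\tilde B<0$, this takes negative values exactly when $-\tilde A<5\tilde B^2/(48D)$. Equality is the Maxwell point, where the three wells have equal depth. At fixed $a$ we have $\partial_RA=R-3\alpha a/2>0$. The window thus extends down to a Reynolds number $R_M$ given, at leading order, by
\begin{equation}\label{window}
R_c-R_M=\frac{5B^2}{48D(R^*-3\alpha a^*/2)}\propto(a-a^*)^2 .
\end{equation}
More precisely, assume (S) at the tricritical point and fix $0<\varphi<1$. Then steady secondary flows exist at $R=R_c-\varphi(R_c-R_M)$ for all small $a-a^*>0$. For $\beta=0.769$, (\ref{window}) gives $R_c-R_M\simeq0.18\,(a-a^*)^2$.

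By Proposition~\ref{dilute}, both conclusions are unconditional for sufficiently dilute solutions, the first in the range $\alpha a_0^4\le\Lambda$.

\section{Consequences for drag}\label{drag}

Let $V_{\rm eff}$ be the amplitude of the $\cos z$ component of the mean flow, so that the drag coefficient is $1/(RV_{\rm eff}^2)$. On a plateau, (\ref{V0}) gives exactly
\[
V_{\rm eff}=\frac{1+\zeta EY}{1+qY+E^2Y^2}.
\]
For the steady states above, the leading order is therefore
\[
V_{\rm eff}=1-(1-2\xi-\xi\zeta)R^2\,\overline{W^2},
\]
where the bar is the average over $x$. The prefactor is positive whenever $\Delta>0$. The subcritical states thus have a larger drag than the laminar flow at the same Reynolds number.

At the Maxwell point the plateaux have $W^2=-5B/(4D)$. Their excess drag is of order $a-a^*$, whereas the width of the window is of order $(a-a^*)^2$. Beyond the tricritical point, the linear threshold therefore overestimates the range in which polymers keep the flow laminar.

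\section{Conclusions}

The eddy viscosity of the viscoelastic Kolmogorov flow is the rational function (\ref{mu}). It shows that the tricritical point found by \citet{B07} exists and is unique for every viscosity ratio, and that the quintic equation is always well posed there. It also shows that for $\beta>1/2$ a finite cross-flow can restore a negative eddy viscosity, however large the elasticity.

The cubic and quintic Cahn--Hilliard equations have been justified for the non-diffusive Oldroyd-B equations, and subcritical steady flows have been constructed. These results are unconditional for $\beta$ close to one. For other values, including $\beta=0.769$, they rest on the linear condition (S), which we have not proved.

Some further limitations should be noted. The flows considered are two-dimensional and have the period of the forcing. The diffusion equation at amplitudes of order one remains a formal multiscale result, although its coefficient is exact. Finally, Theorem~\ref{th2} concerns prepared initial conditions and finite slow times, and the asymptotic stability of the steady states is left open.

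\appendix

\section{The hyperviscosity}\label{appA}

Let $(u,w,p,X,S,Z)e^{\lambda t+ikx}$ be a perturbation of the Kolmogorov flow, where $X,S,Z$ are the $xx$, $xz$ and $zz$ stresses. With $\Omega=1+a\lambda+ikaU$, the linearized equations are $iku+w'=0$ and
\begin{equation}\label{lin}
\begin{aligned}
\Omega Z&=2w'+2ikaU'w,\\
\Omega S&=aUw+aU'Z+2ika^2U'^2w+u'+ikw,\\
\Omega X&=4a^2UU'w+4ika^2U'^2u+2aU'(S+u')+2iku,\\
R[(\lambda+ikU)u+U'w]&=-ikp+\beta(u''-k^2u)+\alpha(ikX+S'),\\
R(\lambda+ikU)w&=-p'+\beta(w''-k^2w)+\alpha(ikS+Z').
\end{aligned}
\end{equation}
The flux is $J=R\av{Uw}-ik\beta\av w-\alpha\av S$.

Set $\lambda=0$ and $\av w=1$, impose only the fluctuating parts of the momentum equations, and expand in powers of $ik$. Write $g=R-\alpha a=s-a$ and $n=\alpha a^2$. Dots stand for third harmonics, which are not needed. At order zero,
\[
w_0=1,\quad Z_0=0,\quad u_0=g\sin z,\quad S_0=s\cos z,\quad X_0=-a(a+2s)\sin2z .
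\]
At order one,
\begin{gather*}
w_1=g\cos z,\qquad Z_1=-2s\sin z,\qquad p_1=-2R\sin z,\qquad u_1=\tfrac12n\sin2z,\\
S_1=1+as+\tfrac12a^2+\left[n-a\left(s+\tfrac32a\right)\right]\cos2z,\\
X_1=(2g-2a+2an-4a^3)\sin z+\cdots .
\end{gather*}
At order two,
\begin{gather*}
w_2=\tfrac14n\cos2z,\qquad Z_2=\beta a^2\sin2z,\qquad u_2=\Upsilon\sin z+\cdots,\\
S_2=\left(\Upsilon+g-a-\tfrac34a^3+\tfrac18an\right)\cos z+\cdots .
\end{gather*}
The $\sin z$ component of the streamwise momentum equation then fixes
\[
\Upsilon=3R-2\alpha a-\tfrac{13}4an+\tfrac{15}8\alpha an-\tfrac38Rn .
\]
At order three,
\begin{gather*}
w_3=\Upsilon\cos z+\cdots,\qquad Z_3=\left(\tfrac34an-\tfrac12a^3-2\Upsilon\right)\sin z+\cdots,\\
\av{S_3}=a\Upsilon+\tfrac12a(a-g)+\tfrac58a^4-\tfrac9{16}a^2n .
\end{gather*}
The coefficient of $(ik)^3$ in $J$ is therefore
\begin{align*}
C=\tfrac12R\Upsilon-\alpha\av{S_3}={}&\tfrac12\left[3R^2-7\alpha aR-\alpha(1-3\alpha)a^2\right]\\
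&-\tfrac1{16}\alpha a^2\left[3R^2+(26-21\alpha)aR+(10-61\alpha+30\alpha^2)a^2\right].
\end{align*}
This equals $R^2c_1/2-R^4\xi Ec_2/16$, and $R^2\Delta=2$ gives (\ref{C}).

\section{A linear estimate}\label{appB}

Let $\Pi$ be the projection on wavenumbers $|k|\le\delta$, with $\delta\le1$. Such mode filters are customary in the justification of amplitude equations \citep[see][]{SU17}. Below, $K$ denotes constants independent of $\delta$ and of the period in $x$, and $K_\delta$ may depend on $\delta$. The symbol $\lesssim$ means $\le K\times$.

With $(R,a)=(R_0,a_0)$, consider the following system for $\rho=(\bm\phi,\bm\eta)$:
\begin{equation}\label{sys}
\begin{aligned}
R(\partial_t\bm\phi+U\partial_x\bm\phi+\phi_zU'\bm e_x)+\nabla p-\beta\nabla^2\bm\phi-\alpha\nabla\cdot\bm\eta&=\bm F_v+m\bm e_z,\\
\mathcal D\bm\eta-a(\bm G_0\bm\eta+\bm\eta\bm G_0^T)+\U(\bm\phi,\bm\sigma_0)&=\bm F_T .
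\end{aligned}
\end{equation}
Here $\mathcal D=1+a(\partial_t+U\partial_x+\bm h\cdot\nabla)$ with a given divergence-free field $\bm h$, and $\bm G_0$ is the gradient of $U\bm e_x$. We impose $\nabla\cdot\bm\phi=0$, $\av{\phi_x}=0$ and $\Pi\av{\phi_z}=0$. The pressure, which may include a uniform gradient in $x$, enforces the first two constraints. The multiplier $m=\Pi m(x,t)$ enforces the third. Averaging the first equation shows that $\|m\|_j\lesssim\|\rho\|_0+\|\bm F_v\|_0$ for each $j$. Define
\[
|\rho|_j=\|\bm\phi\|_{j+1}+\|\bm\eta\|_j,\qquad[F]_j=\|\bm F_v\|_{j-1}+\|\bm F_T\|_j .
\]

\begin{lemma}\label{lem}
Assume (S), and let $\delta$ be small enough. There is $\vartheta_\delta>0$ such that, if $\bm h$ is at all times the sum of fields of norm at most $\vartheta\le\vartheta_\delta$ in $C^4$ and in $H^4$, then
\begin{equation}\label{main}
\|\rho(t)\|_4^2+\int_0^t|\rho|_4^2\le K\int_0^t[F]_4^2+K_\delta\int_0^t[(1-\Pi)F]_4^2+K_\delta\|\rho(0)\|_5^2 .
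\end{equation}
If $\bm h$ and $F$ are independent of time, there is a unique steady solution, and
\begin{equation}\label{steady}
|\rho|_4\le K[F]_4+K_\delta[(1-\Pi)F]_4 .
\end{equation}
\end{lemma}

\subsection{Small scales}

We first construct a quadratic form $\mathcal E_j$, equivalent to $\|\rho\|_j^2$, such that
\begin{equation}\label{energy}
\frac{\dd\mathcal E_j}{\dd t}+|\rho|_j^2\lesssim[F]_j^2+|\rho|_{j-1}^2 .
\end{equation}
We need this for $j=4$, and for $j=3$ with $\bm h=0$. As usual, the computation is justified by mollification.

Following an idea of \citet{Ren85}, we take the divergence of the constitutive equation. For divergence-free $\bm v$ and symmetric $\bm\sigma$, with $\bm f=\nabla\cdot\bm\sigma$, direct differentiation gives
\begin{align*}
\nabla\cdot\U(\bm v,\bm\sigma)&=\bm v\cdot\nabla\bm f-\bm f\cdot\nabla\bm v-\bm\sigma:\nabla\nabla\bm v,\\
\nabla\cdot\nabla\cdot\U(\bm v,\bm\sigma)&=\bm v\cdot\nabla(\nabla\cdot\bm f)-(\partial_i\sigma_{kl})\partial_k\partial_lv_i .
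\end{align*}
Put $\bm f=\nabla\cdot\bm\eta$, $r=\nabla\cdot\bm f$ and $\N=[F]_j+|\rho|_{j-1}+\vartheta|\rho|_j$. Commutators with $\bm h\cdot\nabla$ are $O(\vartheta|\rho|_j)$ by the Sobolev product rules. We obtain the triangular system
\begin{align}
\mathcal Dr&=O(\N)&&\text{in }H^{j-2},\label{t1}\\
\mathcal D\bm f&=aU'f_z\bm e_x+\bm\sigma_0:\nabla\nabla\bm\phi+O(\N)&&\text{in }H^{j-1},\label{t2}\\
\mathcal D\bm\eta&=a(\bm G_0\bm\eta+\bm\eta\bm G_0^T)+O(\|\bm\phi\|_{j+1}+\N)&&\text{in }H^j.\label{t3}
\end{align}
The divergence of the momentum equation gives $\|\nabla p\|_{j-1}\lesssim\|r\|_{j-2}+\N$. Hence
\begin{equation}\label{t4}
\alpha\bm f=R\partial_t\bm\phi-\beta\nabla^2\bm\phi+O(\|r\|_{j-2}+\N)\qquad\text{in }H^{j-1}.
\end{equation}

Apply each derivative $\partial^\iota$ of the indicated order to each component of (\ref{t1})--(\ref{t3}), and multiply by the same derivative of the unknown. The operator $\mathcal D$ produces $(1+\frac a2\frac{\dd}{\dd t})$ applied to the squared $L^2$ norm. In (\ref{t2}), let $\psi=\partial^\iota\phi_i$. Using (\ref{t4}) and integrating by parts,
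\begin{align*}
\alpha\int\partial^\iota f_i\;\bm\sigma_0:\nabla\nabla\psi={}&-\frac R2\frac{\dd}{\dd t}\int\nabla\psi\cdot\bm\sigma_0\nabla\psi-\beta\sum_l\int\nabla\partial_l\psi\cdot\bm\sigma_0\nabla\partial_l\psi\\
&+O\big((\|r\|_{j-2}+\N)|\rho|_j+\N^2\big).
\end{align*}
The terms in which a derivative falls on $\bm\sigma_0$ are included in the error, because $\|\nabla\psi\|_0\lesssim\N$ and $\|\partial_t\psi\|_0\lesssim|\rho|_j+\N$. Since $\bm\sigma_0$ is positive definite, this identity supplies both the energy and the dissipation of $\bm\phi$.

The remaining top-order couplings are nilpotent. The commutator with $U\partial_x$ replaces a $z$-derivative by an $x$-derivative, $f_z$ forces $f_x$, $\eta_{zz}$ forces $\eta_{xz}$, and $\eta_{xz}$ forces $\eta_{xx}$. Within each of the three groups they are absorbed by Young's inequality, if each quantity receives a much larger weight than those it forces.

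Next, weight the group (\ref{t2}) so as to absorb $\|\bm\phi\|_{j+1}^2$ coming from (\ref{t3}). Then weight (\ref{t1}) so as to absorb $\|r\|_{j-2}^2$. Finally, add $\|\rho\|_0^2$, whose time derivative is $O(\N^2)$. For small $\vartheta$ this proves (\ref{energy}).

\subsection{Large scales}

Let $\bm h=0$, and consider fields proportional to $e^{\lambda t+ikx}$ with $\rl\lambda\ge0$. Inequality (\ref{energy}) gives $|\rho|_3\lesssim[F]_3+|\rho|_2$, uniformly in $k$ and $\lambda$. We claim that, for small $\delta$,
\begin{equation}\label{res}
|\rho|_3\le K[F]_3\quad(|k|\le\delta),\qquad|\rho|_3\le K_\delta[F]_3\quad(|k|>\delta).
\end{equation}

If not, there is a sequence with $|\rho|_3=1$ and $[F]_3\to0$. It has either $k\to0$ with $\av{\phi_z}=0$, or $|k|>\delta$ with $m=0$. Along it, $|\rho|_2$ stays away from zero. This bounds $k$, since $|k||\rho|_2\lesssim|\rho|_3$. It also bounds $\lambda$, since the equations give $|\lambda|\|\rho\|_2\lesssim1$ and $\|\bm\phi\|_3^2\le\|\bm\phi\|_2\|\bm\phi\|_4$. By compactness, a subsequence converges to a non-zero eigenmode with $\rl\lambda\ge0$.

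In the second case this contradicts (S). In the first case the limit has $k=0$ and $\phi_z=\eta_{zz}=0$. A non-zero harmonic $l$ of $\phi_x$ would require $(R\lambda+\beta l^2)(1+a\lambda)+\alpha l^2=0$, which has no root with $\rl\lambda\ge0$. So $\bm\phi=0$, and then $\bm\eta=0$. This proves (\ref{res}).

For each $k$ the problem is solvable at large $\rl\lambda$, and hence, by (\ref{res}) and continuation, whenever $\rl\lambda\ge0$. Let $\rho(0)=0$, and treat $a\bm h\cdot\nabla\bm\eta$ as a forcing, of norm $O(\vartheta|\rho|_4)$ in $[\,\cdot\,]_3$. The Laplace transform and Plancherel's theorem give
\[
\int_0^t|\rho|_3^2\le K\int_0^t[F]_4^2+K_\delta\int_0^t\left([(1-\Pi)F]_4^2+\vartheta^2|\rho|_4^2\right).
\]
Inserting this in (\ref{energy}) with $j=4$, and taking $\vartheta_\delta$ small, yields (\ref{main}). Non-zero initial data are handled by subtracting $e^{-t}\rho(0)$.

In the steady case, solve (\ref{sys}) from zero initial data and average the solution over $[0,t]$. By (\ref{main}), the average obeys (\ref{steady}) and solves the steady equations up to an error $O(t^{-1/2})$. A weak limit as $t\to\infty$ is the required solution. For uniqueness, apply (\ref{main}) to $(1-e^{-t})\rho$, where $\rho$ is a steady solution with $F=0$. The right-hand side stays bounded as $t\to\infty$, so $\rho=0$.

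\section{Proof of Theorem \ref{th2}}\label{appC}

Fix a small $\delta$. In this appendix, $o(1)$ refers to $\epsilon\to0$ at fixed $\delta$. Decompose the solution as
\[
(\bm v,\bm T)=\V[W]+\rho,\qquad W=\Pi\av w=\epsilon^\gamma\tW_\epsilon(\tx,\tti).
\]
We work as long as $\|\tW_\epsilon-\Pi\tW\|_{H^1}\le1$ and $\|\rho\|_4\le\epsilon^\gamma$. Norms of functions of $\tx$ are taken in that variable.

Multiply the momentum and stress equations by $R_0/R_\epsilon$ and $a_0/a_\epsilon$ respectively. Then $\rho$ satisfies (\ref{sys}) with $\bm h=\bm v-U\bm e_x$, and $\vartheta=o(1)$. The natural size of the flux is
\[
\omega=\|\partial_x^3W\|_0+\epsilon^2\|\partial_xW\|_0,
\]
which is comparable to $\epsilon^{\gamma+5/2}\|\partial_{\tx}\tW_\epsilon\|_{H^2}$.

\subsection{The residual}

Two facts control all the terms of the gradient expansion, together with their derivatives.
\begin{enumerate}
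\item A term linear in $W$, of order at least four, lies in the range of $\Pi$ and is $O(\delta\omega)$.
\item A nonlinear term of order $n\ge3$ is $O(\|W\|_\infty\|\partial_x^nW\|_0)=O(\epsilon^\gamma\omega)$. This follows from the Gagliardo--Nirenberg inequality, whose constant is independent of the period by scaling.
\end{enumerate}
Moreover $\mu(W)=\epsilon^2M_\epsilon(\tW_\epsilon)$, so $\|\mu(W)W_x\|_0\lesssim\omega$. The same inequality gives
\[
\|(1-\Pi)\partial_x[\mu(W)W_x]\|_3\le\delta^{-1}\|\partial_x^2[\mu(W)W_x]\|_3\lesssim\delta^{-1}\epsilon^2\omega .
\]
By (\ref{flux}) and (\ref{Jexp}),
\begin{equation}\label{Weq}
R_\epsilon\partial_tW=\Pi\partial_x[\mu(W)W_x-CW_{xxx}+\mathcal R],\qquad
\|\mathcal R\|_0\le(K\delta+o(1))\omega+K|\rho|_4 .
\end{equation}
In particular, $\|\partial_tW\|_0\lesssim\delta(\omega+|\rho|_4)$.

The forcing $F$ in (\ref{sys}) has four contributions.
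\begin{enumerate}
\item The residual of $\V[W]$, which is of order at least four.
\item The mean force $(1-\Pi)\partial_x\J[W]$. Its linear terms vanish, and the rest is $o(1)\omega$ by the estimates above. The complementary part $\Pi\partial_x\J[W]$ is absorbed by $m$.
\item The derivative $\partial_t\V[W]$. Its linear part lies in the range of $\Pi$ and is $O(\|\partial_tW\|_0)$. The rest is smaller by a factor $\epsilon^\gamma$.
\item Terms containing $\rho$ that are quadratic or have $o(1)$ coefficients. None contains $\nabla\bm\eta$ in the stress equation, since that term is included in $\mathcal D$. They are $o(1)|\rho|_4$.
\end{enumerate}
Therefore
\begin{equation}\label{Fb}
[F]_4\le(K\delta+o(1))(\omega+|\rho|_4),\qquad[(1-\Pi)F]_4\le o(1)(\omega+|\rho|_4).
\end{equation}

\subsection{Time-dependent solutions}

For $\beta>0$, the equations have a unique local solution in $H^4$, which continues as long as this norm is bounded \citep{GS90,CM01}. Initially $\|\rho(0)\|_5\le K_\delta\epsilon^2$, and $e=\tW_\epsilon-\Pi\tW$ is $o(1)$ in $H^1$. For small $\delta$, Lemma~\ref{lem} and (\ref{Fb}) give
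\begin{equation}\label{rho}
\|\rho(t)\|_4^2+\int_0^t|\rho|_4^2\,\dd t\le\epsilon^{2\gamma+1}\left[K\delta^2\int_0^{\tti}\|\partial_{\tx}\tW_\epsilon\|_{H^2}^2\,\dd\tti+o(1)\right].
\end{equation}
In the slow variables, (\ref{Weq}) contains the remainder $\tilde{\mathcal R}=\epsilon^{-\gamma-3}\mathcal R$. By (\ref{rho}), it satisfies
\[
\int_0^{\tti}\|\tilde{\mathcal R}\|_{L^2}^2\le K\delta^2\left(1+\int_0^{\tti}\|\partial_{\tx}e\|_{H^2}^2\right)+o(1).
\]
Subtract the projection of (\ref{CH}) from (\ref{Weq}), and multiply by $e-\partial_{\tx}^2e$. Since $C>0$, there is $K'>0$ such that
\[
\frac{\dd}{\dd\tti}\|e\|_{H^1}^2+K'\|\partial_{\tx}e\|_{H^2}^2\le K\left(\|e\|_{H^1}^2+\|\tilde{\mathcal R}\|_{L^2}^2\right)+o(1).
\]
For small $\delta$, Gronwall's lemma yields
\[
\|e\|_{H^1}^2+\int_0^{\tti}\|\partial_{\tx}e\|_{H^2}^2\le K\delta^2+o(1),\qquad\tti\le\tti_0 .
\]
Then (\ref{rho}) gives $\|\rho\|_4\lesssim\epsilon^{\gamma+1/2}$. Both working assumptions are improved, so they hold up to $\tti_0$.

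Also, $\|\V[W]-\V_0(W)\|_\infty\lesssim\|W_x\|_0\lesssim\epsilon^{\gamma+1/2}$. The left-hand side of (\ref{err}) is thus at most $(K\delta+o(1))\epsilon^\gamma$. Since $\delta$ is arbitrary, (a) follows.

\subsection{Steady solutions}

We restrict to fields that are invariant under the product of the symmetries (\ref{sym}). Then $W$ is odd and $\mathcal R$ is even. Let $\Phi_\epsilon$ be the odd primitive of $M_\epsilon$. Let $\partial_{\tx}^{-1}\tilde{\mathcal R}$ be the odd primitive of $\tilde{\mathcal R}$ after removal of its mean. The steady form of (\ref{Weq}) is equivalent to
\[
\Pi\big[\Phi_\epsilon(\tW_\epsilon)-C\partial_{\tx}^2\tW_\epsilon+\partial_{\tx}^{-1}\tilde{\mathcal R}\big]=0 .
\]
With $\mathcal L=M(\tW)-C\partial_{\tx}^2$, it takes the form $\Pi\mathcal Le=\Pi\mathcal H(e,\rho)$, where
\[
\|\mathcal H\|_{H^1}\le K\left(\|e\|_{H^3}^2+\delta+\epsilon^{-\gamma-5/2}|\rho|_4\right)+o(1).
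\]
On odd functions, $\mathcal L:H^3\to H^1$ is an invertible compact perturbation of $-C\partial_{\tx}^2$. The cut-off $\delta/\epsilon$ in the slow wavenumber tends to infinity. Hence $\Pi\mathcal L\Pi$ has a uniformly bounded inverse on the odd functions in the range of $\Pi$.

Consider the convex set of symmetric pairs with
\[
e=\Pi e,\qquad\|e\|_{H^3}\le K_2\delta,\qquad|\rho|_4\le K_1\delta\epsilon^{\gamma+5/2}.
\]
For such a pair, evaluate $\bm h$, $F$ and $\mathcal H$. Define a new $\rho$ by the steady problem (\ref{sys}), and a new $e$ by inverting $\Pi\mathcal L\Pi$. Choose first $K_1$ large, then $K_2$ large, then $\delta$ small, and finally $\epsilon$ small. By (\ref{steady}) and (\ref{Fb}), the set is mapped into itself.

The set is weakly compact. The map is weakly continuous, by compact Sobolev embedding and the uniqueness in Lemma~\ref{lem}. The Schauder--Tychonoff theorem therefore gives a fixed point. It is a steady solution with $\bm v\in H^5$ and $\bm T\in H^4$, and hence classical. Letting $\delta$ tend to zero slowly with $\epsilon$ proves (b).

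\section{Linear stability of dilute solutions}\label{appD}

We prove Proposition~\ref{dilute}. Let $\alpha\to0$, with $a\ge1$ and $\alpha a^4\le\Lambda$. Then $\alpha a^3\to0$, and the marginal condition gives
\begin{equation}\label{Rd}
R^2=2+3\alpha a^2+O(\alpha a).
\end{equation}
Theorem~\ref{th1}(b) shows that $C>0$. Suppose that, along a sequence, (\ref{lin}) has eigenmodes with $k\ne0$ and $\rl\lambda\ge0$.

Since $|\Omega|\ge1$, the stress perturbation is $O(a^3\|\bm v\|_1)$ in $L^2$. The problem is therefore the Newtonian one, perturbed by an operator of norm $O(\alpha a^3)$ from $H^1$ to $H^{-1}$. At $R=\sqrt2$, the Newtonian flow has no eigenvalue with $k\neq0$ and $\rl\lambda\ge0$ \citep{MS61}. Its resolvent from $H^{-1}$ to $H^1$ is then uniformly bounded for $|k|\ge k_0>0$ and $\rl\lambda\ge0$. This follows from the energy estimate when $|k|$ or $|\lambda|$ is large, and from continuity otherwise. We conclude that $k\to0$.

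Put $\kappa=ak$. This is also the natural variable for the centre mode at large Deborah number \citep{LK25}. The following estimates hold for $\rl\lambda\ge-1/(4a)$ and small $k$, provided that $k$ is real or $|\kappa|\le1/4$. In both cases $|\Omega|\ge1/2$.

On fields of zero $z$-average, the operator is the Stokes operator plus $O(|k|+\alpha a^3)$. These fields are thus determined by $\av w$, analytically in $k$ and $\lambda$, and we may normalize $\av w=1$. The eigenvalue condition becomes
\begin{equation}\label{disp}
R\lambda+k^2\G(k,\lambda)=0,\qquad\G=-J/(ik).
\end{equation}
By (\ref{sym}), $\G$ is even in $k$. It is real for real $k$ and $\lambda$.

We have $\|u\|_1=O(1)$ and $\|w-1\|_2=O(k)$. Equations (\ref{lin}) then give, in $L^2$,
\[
Z=O(|\kappa|),\qquad S=O\big(a(1+|\kappa|)\big),\qquad X=O\big(a^2(1+|\kappa|)\big).
\]
The polymers therefore change $u$, and with it $\av{Uw}/k$, by $O(\varsigma)$, where $\varsigma=\alpha a(1+|\kappa|)^2$. The terms of $S$ that involve $w-1$ or $u$ also contribute $O(\varsigma)$ to $\alpha\av S/k$. For the term $u'/\Omega$, this uses $\av{u'}=0$ and $\Omega^{-1}-(1+a\lambda)^{-1}=O(\kappa)$. Hence
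\begin{equation}\label{G}
\G=\G_N+\frac{\alpha\av{S^0}}{ik}+O(\varsigma),\qquad
S^0=\frac{aU+2ia\kappa U'^2(1+\Omega^{-1})+ik}{\Omega}.
\end{equation}
Here $\G_N$ is the Newtonian function at the same $R$. It is bounded and analytic for $\rl\lambda\ge-1/4$.

Since $\av U=0$, we have $\av{S^0}/k=O(a^2)$. So $\G$ is bounded, and (\ref{disp}) gives $\lambda=O(k^2)$. Cauchy's estimate on discs of radius $1/(4a)$ gives
\[
\partial_\lambda\G=O(1+\alpha a^3+a\varsigma)=O(1).
\]
Thus $\lambda[R+O(k^2)]=-k^2\G(k,0)$. To reach a contradiction, it suffices to show that $\G(k,0)>0$.

At $\lambda=0$, with $\varrho=(1+\kappa^2)^{1/2}$, we have $\av{\Omega^{-1}}=1/\varrho$. From this one deduces
\[
\Big\langle\frac U\Omega\Big\rangle=\frac{-i\kappa}{\varrho(1+\varrho)},\qquad
\Big\langle\frac{U'^2}\Omega\Big\rangle=\frac1{1+\varrho},\qquad
\Big\langle\frac{U'^2}{\Omega^2}\Big\rangle=\frac1{\varrho(1+\varrho)} .
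\]
Therefore $\av{S^0}/(ik)=a^2\Xi+1/\varrho$, where $\Xi=1/\varrho+1/(1+\varrho)$. Appendix~\ref{appA} with $\alpha=0$ gives $\G_N(k,0)=1-R^2/2+3R^2k^2/2+O(k^4)$. Using (\ref{Rd}) in (\ref{G}), we find
\[
\G(k,0)=[\G_N(k,0)-\G_N(0,0)]-\alpha a^2\left(\tfrac32-\Xi\right)+O(\varsigma).
\]

For real $\kappa$ with $|\kappa|\ge1/8$, the remainder is $O(\alpha a^3k^2)$. In the complex disc $|\kappa|\le1/4$, the remainder is analytic, even and $O(\alpha a)$. It vanishes at $\kappa=0$, because $\G(0,0)=\mu(0)=0$. By the Schwarz lemma it is $O(\alpha a^3k^2)$ for $|\kappa|\le1/8$ as well.

Finally, for real $\kappa$,
\[
\frac{3/2-\Xi}{\kappa^2}=\frac1{\varrho(1+\varrho)}+\frac1{2(1+\varrho)^2}\le\frac58 .
\]
Hence $\G(k,0)\ge[3-\frac58\Lambda-o(1)]k^2$, which is positive for $\Lambda<24/5$. This completes the proof.

\begin{thebibliography}{99}
\bibitem[Afendikov et al.(2008)]{AFL08} {\sc Afendikov, A., Fiedler, B. \& Liebscher, S.} 2008 Plane Kolmogorov flows and Takens--Bogdanov bifurcation without parameters: the doubly reversible case. {\it Asymptot. Anal.} {\bf 60}, 185--211.
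\bibitem[Bistagnino et al.(2007)]{B07} {\sc Bistagnino, A., Boffetta, G., Celani, A., Mazzino, A., Puliafito, A. \& Vergassola, M.} 2007 Nonlinear dynamics of the viscoelastic Kolmogorov flow. {\it J. Fluid Mech.} {\bf 590}, 61--80. Numerical values are quoted from arXiv:nlin/0602005.
\bibitem[Boffetta et al.(2005)]{B05} {\sc Boffetta, G., Celani, A., Mazzino, A., Puliafito, A. \& Vergassola, M.} 2005 The viscoelastic Kolmogorov flow: eddy viscosity and linear stability. {\it J. Fluid Mech.} {\bf 523}, 161--170.
\bibitem[Brouzet et al.(2026)]{BCVPV26} {\sc Brouzet, C., Chopra, M., Vincenzi, D., Picardo, J.R. \& Varshney, A.} 2026 Experimental evidence of elastic instability in viscoelastic Kolmogorov flow. arXiv:2611.21087.
\bibitem[Cahn \& Hilliard(1958)]{CH58} {\sc Cahn, J.W. \& Hilliard, J.E.} 1958 Free energy of a nonuniform system. I. {\it J. Chem. Phys.} {\bf 28}, 258--267.
\bibitem[Chemin \& Masmoudi(2001)]{CM01} {\sc Chemin, J.-Y. \& Masmoudi, N.} 2001 About lifespan of regular solutions of equations related to viscoelastic fluids. {\it SIAM J. Math. Anal.} {\bf 33}, 84--112.
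\bibitem[Colombo et al.(2025)]{CDMV25} {\sc Colombo, M., Dolce, M., Montalto, R. \& Ventura, P.} 2025 Long-wave instability of periodic shear flows for the 2D Navier--Stokes equations. arXiv:2509.18070.
\bibitem[Guillop\'e \& Saut(1990)]{GS90} {\sc Guillop\'e, C. \& Saut, J.-C.} 1990 Existence results for the flow of viscoelastic fluids with a differential constitutive law. {\it Nonlinear Anal.} {\bf 15}, 849--869.
\bibitem[Kerswell \& Page(2024)]{KP24} {\sc Kerswell, R.R. \& Page, J.} 2024 Asymptotics of the centre-mode instability in viscoelastic channel flow: with and without inertia. {\it J. Fluid Mech.} {\bf 991}, A13.
\bibitem[Lewy \& Kerswell(2025)]{LK25} {\sc Lewy, T. \& Kerswell, R.R.} 2025 Revisiting two-dimensional viscoelastic Kolmogorov flow: a centre-mode-driven transition. {\it J. Fluid Mech.} {\bf 1007}, A55.
\bibitem[Lucas \& Kerswell(2014)]{LK14} {\sc Lucas, D. \& Kerswell, R.R.} 2014 Spatiotemporal dynamics in two-dimensional Kolmogorov flow over large domains. {\it J. Fluid Mech.} {\bf 750}, 518--554.
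\bibitem[Meshalkin \& Sinai(1961)]{MS61} {\sc Meshalkin, L.D. \& Sinai, Ya.G.} 1961 Investigation of the stability of a stationary solution of a system of equations for the plane movement of an incompressible viscous liquid. {\it J. Appl. Math. Mech.} {\bf 25}, 1700--1705.
\bibitem[Nepomnyashchy(1976)]{N76} {\sc Nepomnyashchy, A.A.} 1976 On the stability of the secondary flow of a viscous fluid in an infinite domain. {\it J. Appl. Math. Mech.} {\bf 40}, 886--891.
\bibitem[Renardy(1985)]{Ren85} {\sc Renardy, M.} 1985 Existence of slow steady flows of viscoelastic fluids with differential constitutive equations. {\it Z. Angew. Math. Mech.} {\bf 65}, 449--451.
\bibitem[Roberts(1988)]{R88} {\sc Roberts, A.J.} 1988 The application of centre-manifold theory to the evolution of systems which vary slowly in space. {\it J. Austral. Math. Soc. B} {\bf 29}, 480--500.
\bibitem[Schneider(1999)]{Sch99} {\sc Schneider, G.} 1999 Cahn--Hilliard description of secondary flows of a viscous incompressible fluid in an unbounded domain. {\it Z. Angew. Math. Mech.} {\bf 79}, 615--626.
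\bibitem[Schneider \& Uecker(2017)]{SU17} {\sc Schneider, G. \& Uecker, H.} 2017 {\it Nonlinear PDEs: A Dynamical Systems Approach.} American Mathematical Society.
\bibitem[Sivashinsky(1985)]{S85} {\sc Sivashinsky, G.I.} 1985 Weak turbulence in periodic flows. {\it Physica D} {\bf 17}, 243--255.
\end{thebibliography}

\end{document}
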